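\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\RED}{R_{\rm ED}}
\newcommand{\eV}{{\rm eV}}
\newcommand{\keV}{{\rm keV}}
\newcommand{\MeV}{{\rm MeV}}
\newcommand{\cm}{{\rm cm}}

\title{Probing Large Extra Dimensions With\\ the Relic Kaluza-Klein Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the right-handed neutrinos propagate in a large extra dimension, oscillation experiments limit its radius to about $10^{-5}$~cm. The stronger cosmological limits have been thought to disappear when the universe reheats to only a few MeV. We show that in the minimal model they do not. We derive a closed lower bound on the abundance of the heavy Kaluza-Klein modes, with the Fermi-Dirac statistics included, and sum their late decays over the tower. The only cosmological assumption is a standard thermal history below $5$~MeV. The diffuse gamma-ray background then requires $\RED<1.3\times10^{-8}$~cm. A conservative recast of the Planck limit on decaying relics gives $\RED<9\times10^{-11}$~cm for the normal hierarchy and $\RED<1.5\times10^{-11}$~cm for the inverted hierarchy, more than five orders of magnitude below the oscillation limits. We also constrain the bulk masses which have been proposed to hide the tower.
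\end{abstract}

The plan of the paper is the following. Section~\ref{sec:intro} reviews the existing limits on the Large Extra Dimension (LED) model. Section~\ref{sec:form} gives the couplings and decays of the Kaluza-Klein (KK) modes and states our assumptions. In Section~\ref{sec:ab} we bound the relic abundance from below, and in Section~\ref{sec:comp} we compare the tower with a single decaying relic. The limits are derived in Section~\ref{sec:data}, and Section~\ref{sec:conc} contains the conclusions.

\section{Introduction: Bulk neutrinos in the early universe}\label{sec:intro}

Singlet fermions in a compact extra dimension give small Dirac masses to the neutrinos, and their KK modes form towers of sterile states~\cite{LED}. Tabrizi~\cite{thesis}, in work with Esmaili and Peres, mapped these towers onto a $(3+n)$ model and obtained $\RED<4\times10^{-5}$~cm from the IceCube data. A later global fit found $\RED<2\times10^{-5}$~cm for the normal hierarchy (NH) and $\RED<1\times10^{-5}$~cm for the inverted hierarchy (IH), at $90\%$ C.L.~\cite{Forero}. The reactor limits were updated in~\cite{Elacmaz}, and the IceCube collaboration has recently reported a competitive limit~\cite{IC}. Supernova cooling can reach smaller radii through resonant conversion to modes lighter than about $0.1$~MeV, but the feedback of the conversion on the core weakens this argument considerably~\cite{SN}.

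The cosmology of the towers has been studied in several papers. Abazajian, Fuller and Patel~\cite{AFP} used nucleosynthesis, the radiation density and the diffuse photon background. Starting from electroweak temperatures they reached $\RED\sim1$~fm, but they concluded that the models survive if the reheating temperature is below about $20$~MeV. The work closest to ours is that of McKeen, Ng and Shamma~\cite{MNS}, who found that reheating to $5$~MeV accommodates a radius close to a micron. In that case they kept the modes lighter than $5$~MeV, estimated the photon signal from the first mode, and left the other lines for future work. Decays inside the tower were discussed in~\cite{AALP}, and bulk Majorana masses with a GeV initial temperature in~\cite{AV}. Thus, unless a hot early phase is assumed, the accepted limit has remained at the level of $10^{-5}$~cm.

The idea of using only the relics which are unavoidably made at MeV temperatures is not ours. It was applied to KK gravitons in~\cite{Hall} and developed for axions in~\cite{LOR}. Langhoff~\cite{Langhoff} has recently used it for the gravitons of a single flat dimension, with a limit which is again of order $10^{-5}$~cm. The production of a single sterile neutrino at low reheating temperature was calculated in~\cite{Gelmini}, and the effect of a graviton tower on the cosmic microwave background (CMB) in~\cite{LawSmith}.

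In this paper we apply this idea to the heavy part of the neutrino towers. The abundance of the $n^{\rm th}$ mode falls as $n^{-2}$, but its width grows as $n^3$ and the energy released per decay as $n$. The injected power therefore \emph{grows} as $n^2$, until the Boltzmann suppression takes over at several times the initial temperature. For $5$~MeV the dominant modes have masses of $(10-30)$~MeV. Their lifetimes are fixed by the measured neutrino masses to be $(10^{14}-10^{16})$~s, where the CMB is very sensitive to energy injection. The radius enters only through the number of such modes.

\section{The formalism}\label{sec:form}

We use the model of Chapter~3 of~\cite{thesis}: three massless bulk fermions on a flat orbifold of radius $\RED$, with conserved lepton number and Dirac mass parameters $m_i^D$. The active neutrinos are $\nu_{\alpha L}=\sum_iU_{\alpha i}\sum_nS_i^{0n}\nu_{iL}^{\prime(n)}$, where $U$ is the PMNS matrix. The masses $M$ and the mixings of the $i^{\rm th}$ tower obey~\cite{LED,thesis}
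\begin{equation}\label{spec}
M=\pi(m_i^D)^2\RED\cot(\pi M\RED),\qquad
(S_i^{0n})^2=\frac{2(m_i^D)^2}{M^2+(m_i^D)^2+\pi^2(m_i^D)^4\RED^2}.
\end{equation}
We need only consider $\RED\le2\times10^{-5}$~cm, since larger radii are already excluded. For the heavy modes Eq.~(\ref{spec}) gives, with negligible corrections,
\begin{equation}\label{theta}
M_n=\frac{n}{\RED},\qquad \theta^2\equiv(S_i^{0n})^2=\frac{2(m_i^D)^2}{M_n^2}.
\end{equation}
Since $x\cot x\le1$ on $(0,\pi/2)$, the mass of the light neutrino $\nu_i$ is at most $m_i^D$. The oscillation data~\cite{NuFit} thus imply
\begin{equation}
(m_i^D)^2\ge m^2\equiv2.4\times10^{-3}~\eV^2
\end{equation}
for $i=3$ in NH, and for $i=1,2$ in IH. We keep only these towers and set $m_i^D=m$. Larger masses are treated in Section~\ref{sec:rem}.

A heavy mode $N$ is a Dirac fermion which interacts like $\nu_i$, with amplitudes multiplied by $\theta$. For $N(P)\to k_1k_2k_3$, with massless final states, the spin-summed squared amplitude is a sum of terms of the muon-decay form,
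\begin{equation}\label{amp}
|\mathcal M|^2=128\,\theta^2G_F^2\,C\,(P\cdot k_1)(k_2\cdot k_3).
\end{equation}
Each term contributes $C\,\theta^2G_F^2M^5/192\pi^3$ to the width~\cite{decay}. The three channels $\nu_i\nu_j\bar\nu_j$ have $C=\frac14,\frac14,\frac12$, where the last value includes the factor for identical particles. The channel $\nu_\beta e^+e^-$ has two terms: $C=|U_{\beta i}|^2(s_w^2-\frac12+\delta_{\beta e})^2$ with $k_1$ the positron, and $C=|U_{\beta i}|^2s_w^4$ with $k_1$ the electron. Hence $\sum C=1+a_i$, with
\begin{equation}
a_i=\tfrac14-s_w^2+2s_w^4+2s_w^2|U_{ei}|^2 .
\end{equation}
For $s_w^2=0.231$ and $|U_{ei}|^2=(0.68,\,0.30,\,0.022)$ we have $a_i=(0.440,\,0.264,\,0.136)$. The partial widths are
\begin{equation}\label{widths}
\Gamma_{3\nu}=\kappa M^3,\qquad\Gamma_{\nu e^+e^-}=a_i\kappa M^3,\qquad\Gamma_{\nu\gamma}=b\,\kappa M^3,
\end{equation}
where $b=27\alpha/8\pi=7.84\times10^{-3}$~\cite{decay} and
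\begin{equation}
\kappa=\frac{G_F^2m^2}{96\pi^3}=1.67\times10^{-19}~{\rm s}^{-1}\,\MeV^{-3}.
\end{equation}
The lifetime $\tau=[(1+a_i+b)\kappa M^3]^{-1}$ does not depend on $\RED$. In Eq.~(\ref{amp}) particle 1 has the spectrum $E^2(M-2E)$ and mean energy $0.3M$, so each of the other two has mean energy $0.35M$. The $e^+e^-$ pair therefore carries $0.65M$ on average.

The modes of different towers with the same $n$ are split by $\delta M^2\simeq2\Delta m^2_{ij}$. They lose their relative phase in much less than a second, so the decays of the towers add incoherently.

We make two assumptions.
\begin{itemize}
\item[(A)] Below a temperature $T_*$ the radius is constant, and the expansion and the thermal plasma, including the active neutrinos, are the standard ones. Nothing is assumed about earlier times.
\item[(B)] The modes have no significant decay channel besides those of Eq.~(\ref{widths}).
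\end{itemize}
Our reference value is $T_*=5$~MeV, as in~\cite{MNS,LOR}. For comparison, nucleosynthesis, Planck and DESI require a reheating temperature above $5.96$~MeV at $95\%$ C.L. for electromagnetic reheating~\cite{Barbieri}; other channels are studied in~\cite{Akita}. Reheating is gradual, and that temperature is not identical to $T_*$, so we also give the results for $T_*=3$~MeV.

Assumption (B) is the usual one for the minimal model~\cite{MNS}. The flat bulk conserves the KK number, which leaves no phase space for the decay to a lighter mode and a KK graviton. The gravitational decays induced by the brane are suppressed both by $\theta^2$ and by the Planck mass.

\section{Analytical calculation of the relic abundance}\label{sec:ab}

We will use only modes with $M\gtrsim0.1$~MeV. At $T\le5$~MeV the thermal self-energy of the active neutrinos shifts their squared mass by less than $1~\eV^2$, so the mixing has its vacuum value. The occupation numbers of these modes remain tiny, and the inverse reactions can be neglected. Any abundance present at $T_*$, and any production channel which we omit, can then only increase the result. We keep the scatterings $1+2\to N+3$ and omit the inverse decays.

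\subsection{The rate with Boltzmann statistics}

Each term of Eq.~(\ref{amp}) gives three scatterings by crossing. Let $q=s-M^2$. If $k_1$ accompanies $N$ in the final state, $(P\cdot k_1)(k_2\cdot k_3)=qs/4$. In the other two cases this product is $-t(M^2-t)/4$, whose average over $-q\le t\le0$ is $q(2s+M^2)/24$. The sum of the three is
\begin{equation}\label{avg}
\frac{q(5s+M^2)}{12}=\frac{q(5q+6M^2)}{12}.
\end{equation}
The counting also holds for identical neutrinos. The factor $\frac12$ in $C$ accounts for the identical initial particles in the first case, and for the coincidence of the other two processes. Multiplying by the two-body phase space $q/8\pi s$, we get
\begin{equation}
W(s)=\frac{4(1+a_i)\theta^2G_F^2}{3\pi}\,\frac{q^2(5q+6M^2)}{s}\qquad(s>M^2).
\end{equation}
With $d\Pi=d^3k/[(2\pi)^32E]$, the number of $N$ produced per unit volume and time is
\begin{equation}\label{gB0}
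\gamma_B(T)=\int d\Pi_1d\Pi_2\,e^{-(E_1+E_2)/T}\,W(s)=\frac{T}{64\pi^4}\int_{M^2}^\infty ds\,\sqrt s\,K_1(\sqrt s/T)\,W(s).
\end{equation}
We put $x=M/T$ and use $\int_x^\infty(z^2-x^2)^kK_1(z)\,dz=2^kk!\,x^kK_k(x)$ for $k=2,3$. The result is
\begin{equation}\label{gB}
\gamma_B(T)=\frac{2(1+a_i)\theta^2G_F^2T^8}{\pi^5}\,F(x),\qquad F(x)=5x^3K_3(x)+x^4K_2(x).
\end{equation}
The function $F$ decreases, since $F'=-3x^3K_2-x^4K_1$. As a check, $F(0)=40$ reproduces $\theta^2$ times the thermal integral of the known collision rate $80(1+a_i)G_F^2pT^4/3\pi^3$ of an active neutrino~\cite{Dolgov}.

\subsection{The effect of the Fermi-Dirac statistics}

The true rate $\gamma$ contains $f_1f_2(1-f_3)$ in place of the Boltzmann factor. The Fermi-Dirac distribution satisfies $f=e^{-E/T}(1-f)\le e^{-E/T}$, so
\begin{equation}\label{FD}
f_1f_2(1-f_3)=e^{-(E_1+E_2)/T}\prod_{k=1}^3(1-f_k)\ \ge\ e^{-(E_1+E_2)/T}\Big(1-\sum_{k=1}^3e^{-E_k/T}\Big).
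\end{equation}
We bound the three subtracted terms in turn.

For $k=1$, substitute $k_1\to k_1/\sqrt2$ and $k_2\to\sqrt2\,k_2$ in the first form of Eq.~(\ref{gB0}). This preserves both $s$ and $d\Pi_1d\Pi_2$, and turns $e^{-(2E_1+E_2)/T}$ into $e^{-\sqrt2(E_1+E_2)/T}$. The term equals $\gamma_B(T/\sqrt2)$, which is at most $\gamma_B(T)/16$ because $F$ decreases. The same holds for $k=2$.

For $k=3$, write $E_1+E_2=E_N+E_3$ and integrate first over $k_1$ and $k_2$. This gives a constant times Eq.~(\ref{avg}), with $q=2P\cdot k_3$. At fixed $P$ and fixed direction of $k_3$, the weight of $E_3$ is then a positive combination of $E_3^2e^{-E_3/T}$ and $E_3^3e^{-E_3/T}$. The extra factor $e^{-E_3/T}$ multiplies their integrals by $1/8$ and $1/16$ respectively, so this term is at most $\gamma_B(T)/8$.

Therefore, for every mass and temperature,
\begin{equation}\label{34}
\tfrac34\,\gamma_B\le\gamma\le\gamma_B .
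\end{equation}

\subsection{The yield}

Let $Y$ be the number of $N$ and $\bar N$ per unit entropy, before they decay. The entropy density is $s_{\rm ent}=2\pi^2g_*T^3/45$ and the expansion rate is $H=\pi\sqrt{g_*/90}\,T^2/M_P$. With $g_*=10.75$ and $M_P=2.435\times10^{21}$~MeV, their product is $5.12\,T^5/M_P$. Writing $x_*=M/T_*$, we have
\begin{equation}
Y=\int_0^{T_*}\frac{2\gamma\,dT}{s_{\rm ent}HT}\ \ge\ \frac{3(1+a_i)\theta^2G_F^2M_PM^3}{5.12\,\pi^5}\int_{x_*}^\infty\Big(\frac{5K_3}{x}+K_2\Big)dx .
\end{equation}
By $K_3'=-K_2-3K_3/x$, the last integral equals $\frac53K_3(x_*)-\frac23\int_{x_*}^\infty K_2\,dx$. Since $e^xK_2(x)$ decreases, $\int_{x_*}^\infty K_2\,dx\le K_2(x_*)$. We arrive at
\begin{equation}\label{Y}
Y\ \ge\ y_*\,(1+a_i)\,\frac{2m^2}{M^2}\;j\Big(\frac{M}{T_*}\Big),\qquad j(x)=\frac{x^3\,[5K_3(x)-2K_2(x)]}{40},
\end{equation}
where
\begin{equation}
y_*=\frac{40\,G_F^2M_PT_*^3}{5.12\,\pi^5}=1.057\Big(\frac{T_*}{5~\MeV}\Big)^3 .
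\end{equation}
The function $j$ decreases from $j(0)=1$, because $40j'=-(5x^3+2x^2)K_2+2x^3K_1<0$. It is given in Table~\ref{tab:j}. The decrease is slow: a mode with $M=5T_*$ is suppressed by only a factor of ten.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|cccccccccc|}
\hline
$x$&1&2&3&4&5&6&7&8&9&10\\
\hline
$j$&0.806&0.546&0.329&0.183&0.0964&0.0485&0.0235&0.0111&0.0051&0.0023\\
$x^2j$&0.81&2.18&2.96&2.93&2.41&1.74&1.15&0.71&0.42&0.23\\
\hline
\end{tabular}
\caption{The function $j$ of Eq.~(\ref{Y}). For $x\ge2$ the function $x^2j$ has a single maximum, near $x=3.4$, where it is smaller than $3.1$.}\label{tab:j}
\end{table}

We have neglected the electron mass and the change of $g_*$. These matter only for $T\lesssim1$~MeV, which contributes at most a fraction $(1~\MeV/T_*)^3$ of the integral.

\section{The comparison between the KK tower and a single decaying relic}\label{sec:comp}

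The CMB limits are published for one species with one lifetime. Here we show that the tower injects at all times at least as much power as a certain single species.

The heavy modes are nonrelativistic long before recombination. The dark matter density per unit entropy is $\rho_{\rm DM}/s_{\rm ent}=0.437$~eV~\cite{Planck}. In units of $\rho_{\rm DM}$, one mode injects the power $g_i(M)e^{-t/\tau}$ into $e^+e^-$ pairs. By Eqs.~(\ref{widths}) and (\ref{Y}),
\begin{equation}\label{g}
g_i(M)=\frac{0.65\,M\,Y\,a_i\kappa M^3}{0.437~\eV}\ \ge\ 3.14\times10^{-26}~{\rm s}^{-1}\;a_i(1+a_i)\Big(\frac{T_*}{5~\MeV}\Big)^5x_*^2\,j(x_*).
\end{equation}
We keep only the window $10~\MeV\le M\le30~\MeV$. In it the lifetimes lie between $1.5\times10^{14}$~s and $5.3\times10^{15}$~s, and the electron mass changes $\Gamma_{\nu e^+e^-}$ by about $2\%$ on average. All these lifetimes exceed $\tau_0\equiv10^{14}$~s. The total power per unit volume $\mathcal P$ thus satisfies, for every $t$,
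\begin{equation}\label{dom}
\frac{\mathcal P(t)}{\rho_{\rm DM}(t)}\ \ge\ \frac{\xi}{\tau_0}\,e^{-t/\tau_0},\qquad \xi\equiv\tau_0\sum_i\sum_{M_n\in\,{\rm window}}g_i(M_n).
\end{equation}
The right-hand side is the power of a relic with lifetime $\tau_0$ which converts a fraction $\xi$ of the dark matter density into pairs.

Near our final limit the window contains few modes, so the discreteness of the sum must be kept. For a non-negative function $h$ of bounded support with a single maximum,
\begin{equation}
\sum_nh(n/\RED)\ \ge\ \RED\int h\,dM-\max h .
\end{equation}
Indeed, each set $\{M:h(M)>v\}$ is an interval, and an interval of length $\ell$ contains at least $\RED\ell-1$ modes. Integrating over $v$ gives the inequality. We apply it to $x_*^2j(x_*)$, restricted to the window, and find
\begin{equation}\label{xi}
\xi\ \ge\ 3.14\times10^{-12}\;A\,\Big(\frac{T_*}{5~\MeV}\Big)^5\big(J\,\RED T_*-3.1\big).
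\end{equation}
Here $A=\sum_ia_i(1+a_i)$ equals $0.154$ for NH and $0.968$ for IH, and $J$ is the integral of $x^2j$ over the window. Simpson's rule applied to Table~\ref{tab:j} gives $J=10.4$ for $T_*=5$~MeV. For $T_*=3$~MeV the range $[4,10]$ gives $8.0$ and the range $[10/3,4]$ gives $2.0$, so $J=10.0$.

For example, at the NH oscillation limit $\RED=2\times10^{-5}$~cm and $T_*=5$~MeV, Eq.~(\ref{xi}) gives $\xi\gtrsim2\times10^{-5}$.

\section{Constraining the LED model with the Planck and gamma-ray data}\label{sec:data}

\subsection{Planck}\label{sec:cmb}

Slatyer and Wu~\cite{SW} derived the $95\%$ C.L. Planck limits on relics which decay to $e^+e^-$ pairs and ionize the gas after recombination. We use the following of their results.
\begin{itemize}
\item For lifetimes near $10^{14}$~s, the upper limit on the decaying fraction of the dark matter is as strong as $10^{-11}$.
\item A continuous spectrum is constrained through its average ionization efficiency. This efficiency is highest for pairs of $(10-100)$~MeV.
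\item For long lifetimes the efficiency at $1$~MeV is about $13$ times smaller than at $100$~MeV (their Table~I). The peak is less pronounced at higher redshifts.
\end{itemize}
The pairs from our window have mean energies of $(3-10)$~MeV per particle, at the lower edge of the efficient range. To allow for this we weaken the limit by a factor of ten, which is nearly the whole loss suffered by $1$~MeV pairs, and require
\begin{equation}\label{ximax}
\xi<\xi_{\rm max}=10^{-10}.
\end{equation}
Eq.~(\ref{ximax}) is our conservative recast of~\cite{SW}; we have not performed a likelihood analysis of the tower. The dependence on this input is explicit in the limit which follows from Eq.~(\ref{xi}),
\begin{equation}\label{master}
\RED<\frac{1}{J\,T_*}\left[\frac{31.8}{A}\Big(\frac{\xi_{\rm max}}{10^{-10}}\Big)\Big(\frac{5~\MeV}{T_*}\Big)^5+3.1\right].
\end{equation}
For $T_*=5$~MeV the right-hand side is $4.0~\MeV^{-1}=7.9\times10^{-11}$~cm for NH, and $0.69~\MeV^{-1}=1.4\times10^{-11}$~cm for IH. We round all limits upwards to cover the percent-level approximations made above. Our main result is
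\begin{equation}\label{main}
\RED<9\times10^{-11}~\cm\quad({\rm NH}),\qquad\RED<1.5\times10^{-11}~\cm\quad({\rm IH}).
\end{equation}
Equivalently, the first KK mode is heavier than $0.2$~MeV for NH and $1.3$~MeV for IH.

\subsection{The diffuse gamma-ray background}\label{sec:gamma}

The radiative decays give a second limit, which is independent of Eq.~(\ref{ximax}). A photon observed with energy $E$ was emitted by the $n^{\rm th}$ mode at $1+z_n=M_n/2E$. Using $dt=dE/(EH)$, the isotropic flux is
\begin{equation}
E^2\frac{d\Phi}{dE}=\frac{E}{4\pi}\sum_i\sum_{M_n>2E}\frac{s_0\,Y\,b\,\kappa M_n^3}{H(z_n)}\,e^{-t(z_n)/\tau},
\end{equation}
where $s_0=2891~\cm^{-3}$ is the present entropy density. We keep only $2E\le M_n\le5E$, that is $z\le1.5$, where the absorption of the photons is negligible. At the radii of interest this range contains at least several hundred modes, so we can replace $\sum_n$ by $2E\RED\int dz$.

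For $H_0=67.4$~km\,s$^{-1}$\,Mpc$^{-1}$ and $\Omega_m=0.315$~\cite{Planck} we have
\begin{equation}
H(z)\le H_0(1+z)^{3/2},\qquad t(z)\le\frac{t_m}{(1+z)^{3/2}},\qquad t_m=\frac{2}{3H_0\sqrt{\Omega_m}}=5.44\times10^{17}~{\rm s}.
\end{equation}
We insert Eq.~(\ref{Y}), use the fact that $j$ decreases, and put $u=\sqrt{1+z}$. This gives
\begin{equation}\label{flux}
E^2\frac{d\Phi}{dE}\ \ge\ \frac{4\,s_0y_*m^2\,b\,\kappa E^3}{\pi H_0}\,\RED\;j\Big(\frac{5E}{T_*}\Big)\sum_i(1+a_i)\int_1^{\sqrt{5/2}}e^{-w_iu^3}du,
\end{equation}
with $w_i=8(1+a_i+b)\kappa E^3t_m$. At $E=1$~MeV we have $w_i=(1.05,\,0.92,\,0.83)$, and the integrals are $(0.0766,\,0.0950,\,0.1116)$. For $T_*=5$~MeV the first fraction equals $167~\keV^2\,\cm^{-2}\,{\rm s}^{-1}\,{\rm sr}^{-1}$, and so
\begin{equation}
E^2\frac{d\Phi}{dE}\bigg|_{1~\MeV}\ \ge\ \Big(\frac{\RED}{\keV^{-1}}\Big)\times
\begin{cases}17&({\rm NH})\\31&({\rm IH})\end{cases}
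\quad\keV\,\cm^{-2}\,{\rm s}^{-1}\,{\rm sr}^{-1}.
\end{equation}
Above $60$~keV the measured background is described by~\cite{Gruber}
\begin{equation}\label{gruber}
E\frac{d\Phi}{dE}=\big(0.0259\,\epsilon^{-5.5}+0.504\,\epsilon^{-1.58}+0.0288\,\epsilon^{-1.05}\big)~\cm^{-2}\,{\rm s}^{-1}\,{\rm sr}^{-1},\qquad\epsilon=\frac{E}{60~\keV}.
\end{equation}
At $1$~MeV this corresponds to $E^2d\Phi/dE=7.4~\keV\,\cm^{-2}\,{\rm s}^{-1}\,{\rm sr}^{-1}$. We subtract no astrophysical source, and allow the tower to produce up to $10$ in these units. Then $\RED<0.59~\keV^{-1}$ for NH and $\RED<0.33~\keV^{-1}$ for IH. Table~\ref{tab:res} collects the limits; for $T_*=3$~MeV we used $j(5/3)=0.63$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Upper limit on $\RED$ (cm)&NH&IH\\
\hline
IC-40 and IC-79~\cite{thesis}&$4\times10^{-5}$&$4\times10^{-5}$\\
Global oscillation fit~\cite{Forero}&$2\times10^{-5}$&$1\times10^{-5}$\\
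\hline
Gamma rays, $T_*=3$~MeV&$8\times10^{-8}$&$4\times10^{-8}$\\
Gamma rays, $T_*=5$~MeV&$1.3\times10^{-8}$&$7\times10^{-9}$\\
Planck, $T_*=3$~MeV&$2\times10^{-9}$&$3\times10^{-10}$\\
Planck, $T_*=5$~MeV&$9\times10^{-11}$&$1.5\times10^{-11}$\\
\hline
\end{tabular}
\caption{The oscillation limits compared with the limits of this work, which use assumptions (A) and (B).}\label{tab:res}
\end{table}

\subsection{Range of validity and extensions}\label{sec:rem}

\begin{itemize}
\item \emph{Larger radii.} Both signals grow linearly with $\RED$, so the excluded range joins the one excluded by oscillations. At the oscillation limit the towers absorb of order a tenth of the active neutrinos. A correction of this size is irrelevant there, since both signals exceed their limits by more than $10^2$. At the limits of this work the absorbed fraction is below $10^{-6}$.

\item \emph{Larger neutrino masses.} Let $(m_i^D)^2=\lambda m^2$ with $\lambda>1$. For $\sum m_\nu<0.12$~eV~\cite{Planck} we have $\lambda<1.5$. The lifetimes in the window then still exceed $\tau_0$, and $\xi$ grows as $\lambda^2$, so Eq.~(\ref{main}) holds. The gamma-ray limit holds up to the KATRIN bound of $0.45$~eV~\cite{KATRIN}. To see this, evaluate Eq.~(\ref{flux}) at $E=\lambda^{-1/3}$~MeV. The $w_i$ are unchanged and the signal grows at least as $\lambda$, while the measured $E^2d\Phi/dE$ grows more slowly than $\lambda^{0.2}$.

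\item \emph{Bulk masses.} A bulk Dirac mass $\mu>0$ which localizes the zero mode as $e^{-\mu y}$ near our brane relaxes the oscillation limits~\cite{bulk,Bai}. In this case $M_n^2=\mu^2+n^2/\RED^2$. The squared wave functions on the brane are~\cite{bulk}
\begin{equation}
f_0^2=\frac{2\mu}{1-e^{-v}},\qquad f_n^2=\frac{2}{\pi\RED}\Big(1-\frac{\mu^2}{M_n^2}\Big),\qquad v=2\pi\mu\RED .
\end{equation}
For small total mixing $\theta^2=m^2f_n^2/(f_0^2M_n^2)$. If $\mu\ll10$~MeV, this is Eq.~(\ref{theta}) in our window with $m^2\to m^2(1-e^{-v})/v$. The lifetimes become longer, so Eq.~(\ref{dom}) remains valid, and $\xi$ is multiplied by $(1-e^{-v})^2/v^2$. For $\RED\gg R_0\equiv9\times10^{-11}$~cm, the tower of the heaviest neutrino must therefore have, in either hierarchy,
\begin{equation}
\mu>\frac{1}{2\pi\sqrt{R_0\RED}}\simeq33~\eV\,\Big(\frac{10^{-4}~\cm}{\RED}\Big)^{1/2}.
\end{equation}
For the radius $10^{-3}$~cm studied with T2K and NOvA in~\cite{Bai}, this means $\mu\RED>500$. The total mixing $\sum_n\theta^2\simeq m^2/4\mu^2$ is then below $10^{-5}$.

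\item \emph{Additional decays.} If the KK number is broken, fast decays inside the bulk can violate assumption (B)~\cite{AALP}, and Table~\ref{tab:res} does not apply. Suppose that only the modes below some mass $M_d\le1$~MeV survive until today. We evaluate Eq.~(\ref{flux}) at $E=M_d/5$ and $T_*=5$~MeV, and use the fact that the measured $E^2d\Phi/dE$ stays below $50~\keV\,\cm^{-2}\,{\rm s}^{-1}\,{\rm sr}^{-1}$~\cite{Gruber}. This gives $\RED\lesssim1.2\times10^{-6}\,(\MeV/M_d)^3$~cm, which improves on the NH oscillation limit for $M_d\gtrsim0.4$~MeV. We do not constrain faster cascades, or towers which start far above $30$~MeV as in~\cite{AV}.
\end{itemize}

\section{Conclusions}\label{sec:conc}

In the minimal LED model the measured neutrino masses fix the smallest possible coupling of the heavy KK modes, and the radius fixes their number. We derived the lower bound of Eq.~(\ref{Y}) on their abundance and summed their decays over the tower. The modes of a few MeV contribute to the diffuse gamma rays, and those of $(10-30)$~MeV ionize the gas after recombination.

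For a standard thermal history below $5$~MeV, the gamma-ray data give $\RED<1.3\times10^{-8}$~cm. The recast Planck limit gives $\RED<9\times10^{-11}$~cm for NH and $\RED<1.5\times10^{-11}$~cm for IH. The last two values improve on the IceCube limit of~\cite{thesis} and on the global oscillation fit by more than five orders of magnitude. Unlike those limits, ours need a cosmological assumption. Unlike the femtometer limit of~\cite{AFP}, they need it only at the temperatures which nucleosynthesis and the CMB already probe.

A low reheating temperature therefore does not rescue a micron-sized dimension in this model, nor its interpretation of the reactor and gallium anomalies. In the remaining range the total active-sterile mixing $\pi^2(m_i^D\RED)^2/3$ is below $10^{-12}$. An observation of KK neutrinos in an oscillation experiment would thus point to new dynamics in the bulk, or to a non-standard universe at MeV temperatures.

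\end{document}
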